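\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[a4paper,margin=0.8in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\FF}{{\mathcal S}}
\newcommand{\uf}{\underline{f}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}

\title[The converse of the Benjamin and Lighthill inequalities]{The converse of the Benjamin and Lighthill inequalities and a new lower bound for the flow force}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Steady waves, vorticity, flow force, solitary waves}

\begin{document}

\begin{abstract}
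The flow force of a unidirectional steady water wave lies between the flow forces of the two conjugate laminar flows. We determine the range of Bernoulli constants $r$ in which this necessary condition is also sufficient. Let $r_*$ be the supremum of the Bernoulli constants of solitary waves. For $r<r_*$, every value between the two bounds is the flow force of a Stokes wave, and the lower bound is attained by a solitary wave. For $r>r_*$ the lower bound is no longer optimal: every non-laminar wave, whatever its shape, lies above a parabola that touches the lower boundary of the Benjamin--Lighthill region at $r_*$. There is no smallness assumption on the amplitude or on the vorticity. For one class of adverse vorticity distributions we consider only waves that are lower than the deepest unidirectional stream.
\end{abstract}

\maketitle

\section{Introduction}

A two-dimensional steady water wave with given mass flux and vorticity carries two constants, the Bernoulli constant $r$ and the flow force $\FF$. Laminar flows trace out two curves $\FF=\FF_\pm(r)$, which meet in a cusp at the critical value $r=R_c$. The conjecture of Benjamin and Lighthill \cite{BL}, as formulated in \cite{KKL17}, contains a direct and a converse assertion:
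\begin{itemize}
\item[(a)] every wave satisfies $\FF_-(r)\le\FF\le\FF_+(r)$;
\item[(b)] every pair $(r,\FF)$ with $\FF_-(r)\le\FF<\FF_+(r)$ is realised by a non-laminar wave.
\end{itemize}
For irrotational Stokes waves, (a) is due to Keady and Norbury \cite{KN} and Benjamin \cite{Ben}. Lokharu \cite{Lok} proved it for all unidirectional waves with vorticity and found the cases of equality.

Much less is known about (b), that is, about the optimality of the bounds in (a). Kozlov and Kuznetsov \cite{KK} proved (b) for irrotational waves with $r$ close to $R_c$, and Kozlov, Kuznetsov and Lokharu \cite{KKL17} extended this to waves with vorticity. These are results about waves of small amplitude. Assertion (b) cannot hold for all $r$. Benjamin and Lighthill already expected the region to have a third boundary, and Cokelet \cite{Cok} computed it for irrotational Stokes waves. For irrotational waves Lokharu \cite{LokImp} proved $\FF>\tfrac12r^2$, which improves (a) once the Froude number of the supercritical stream exceeds $2$; see also \cite{LokAmp}. Finally, Kozlov and Lokharu \cite{KL} constructed a global branch of Stokes waves with a fixed value of $r$. It approaches a solitary wave, stagnation at the crest, or a vertical tangent. Which of these occurs for intermediate values of $r$ was left open.

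In this paper we find the value of $r$ at which (b) ceases to hold. It is the supremum $r_*$ of the Bernoulli constants of solitary waves. For $r<r_*$ the whole interval in (b) is filled, so that (a) is the best possible statement. For $r>r_*$ we replace the lower bound in (a) by the strictly stronger inequality
\[
\FF>\FF_-(r_*)+d_-(r_*)(r-r_*)+\tfrac12(r-r_*)^2,
\]
where $d_-$ is the supercritical depth. As in \cite{Lok}, no periodicity, symmetry or monotonicity is assumed. We do not determine the exact range of $\FF$ for $r>r_*$, and we do not claim that this parabola is the true third boundary.

Both statements come from one argument. We show that a wave whose flow force is close to the lower bound has a hump with a single crest and two low ends. We then use this hump as a barrier for the branch of \cite{KL} at a \emph{smaller} Bernoulli constant: all waves on the branch stay lower and less steep than the hump. The branch must therefore reach a solitary wave, and on the way it takes every value of the flow force.

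The first step uses the flow force flux functions of Kozlov, Lokharu and Wheeler \cite{KLW} and Lokharu \cite{LokNeg,Lok}, together with the observation that their complex gradient is a perfect square. The second step is a sweeping argument in the manner of Serrin. In it a first contact is excluded by counting nodal domains, a planar technique that goes back to Rad\'o; see \cite{Ale}.

\section{Statement of the problem}

We use the non-dimensional variables of \cite{Lok}, in which the mass flux and the gravitational constant are equal to one. The stream function $\psi$ and the surface profile $\eta$ solve
\begin{equation}\label{stream}
\begin{aligned}
\Delta\psi+\omega(\psi)&=0&&\text{in } D=\{0<y<\eta(x)\},\\
\psi=1,\quad \tfrac12|\nabla\psi|^2+y&=r&&\text{on } y=\eta(x),\\
\psi&=0&&\text{on } y=0 .
\end{aligned}
\end{equation}
Throughout, $\omega\in C^{1,\gamma}([0,1])$ with $\gamma\in(0,1)$, and $\Omega(p)=\int_0^p\omega$. The flow force
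\begin{equation}\label{force}
\FF=\int_0^{\eta}\big(\tfrac12(\psi_y^2-\psi_x^2)-y+\Omega(1)-\Omega(\psi)+r\big)\,dy
\end{equation}
does not depend on $x$.

\subsection{Stream solutions}
Unidirectional laminar flows are parametrised by their speed at the bottom, $s>s_0=\sqrt{2\max\Omega}$. The speed and the height of the streamline $\psi=p$ are
\[
V(p;s)=\sqrt{s^2-2\Omega(p)},\qquad H(p;s)=\int_0^p\frac{dp'}{V(p';s)} .
\]
The depth is $d(s)=H(1;s)$ and the Bernoulli constant is $R(s)=\tfrac12V(1;s)^2+d(s)$. Let $d_0\le R_0\le\infty$ be their limits as $s\to s_0$. The function $d$ is decreasing, and
\[
R'(s)=s\Big(1-\int_0^1H_p^3\,dp\Big).
\]
Thus $R$ decreases to a minimum $R_c=R(s_c)$ and then increases to infinity. For $r\in(R_c,R_0)$ the equation $R(s)=r$ has two roots $s_-(r)<s_c<s_+(r)$. The subcritical stream has depth $d_+(r)=d(s_-(r))$ and flow force $\FF_+(r)$. The supercritical stream has depth $d_-(r)=d(s_+(r))$ and flow force $\FF_-(r)$.

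By a \emph{wave} we mean a solution of \eqref{stream} with $r\in(R_c,R_0)$, such that $\psi$ and $\eta$ have finite $C^{2,\gamma}$ norms and
\begin{equation}\label{class}
\inf_D\psi_y>0,\qquad \sup_\R\eta<d_0 .
\end{equation}
Since $\eta<r<R_0$, the second condition is automatic when $d_0=R_0$. This equality holds for every vorticity distribution except those with
\begin{equation}\label{adverse}
\omega(0)<0,\qquad \Omega<0\ \text{ on }(0,1];
\end{equation}
see \cite{KKL15}. In the case \eqref{adverse} the second condition in \eqref{class} is a real restriction, and it applies to all waves below, including those in the definition of $r_*$.

A \emph{Stokes wave} is a non-laminar periodic wave that is even about a crest and monotone between crest and trough. A \emph{solitary wave} is a non-laminar wave whose profile has a limit as $|x|\to\infty$. We shall use the following known facts.

\begin{theorem}[\cite{Lok}, \cite{KKL15}]\label{known}
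Every wave satisfies $\FF_-(r)\le\FF\le\FF_+(r)$. The equality $\FF=\FF_+(r)$ holds only for the subcritical stream. The equality $\FF=\FF_-(r)$ holds exactly for the supercritical stream and for solitary waves, and the latter are symmetric. Moreover $d_-(r)\le\inf\eta\le d_+(r)$, and $\sup\eta\ge d_+(r)$ for non-laminar waves.
\end{theorem}

\subsection{Formulations of main results}
Let $r_*$ be the supremum of the Bernoulli constants of solitary waves. It depends only on $\omega$. For $R_c<\rho\le r$ put
\begin{equation}\label{parabola}
P_\rho(r)=\FF_-(\rho)+d_-(\rho)(r-\rho)+\tfrac12(r-\rho)^2 .
\end{equation}

\begin{theorem}\label{main}
We have $R_c<r_*<R_0$, and the following holds.
\begin{itemize}
\item[(i)] Let $r\in(R_c,r_*)$. Every $\FF\in(\FF_-(r),\FF_+(r))$ is the flow force of a Stokes wave with Bernoulli constant $r$, and $\FF_-(r)$ is the flow force of a solitary wave with this Bernoulli constant. The same is true for $r=r_*$ if the supremum is attained.
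\item[(ii)] Let $r\in(r_*,R_0)$. Every non-laminar wave with Bernoulli constant $r$ satisfies
\[
\FF_-(r)<P_{r_*}(r)<\FF<\FF_+(r).
\]
\end{itemize}
\end{theorem}

In particular, assertion (b) holds for a given $r$ if and only if there is a solitary wave with Bernoulli constant at least $r$. The function $P_\rho(r)$ decreases in $\rho$, so $r_*$ may be replaced in (ii) by any upper bound for it. Every bound for the Froude number of solitary waves therefore gives an explicit bound for the flow force of all waves. For $\omega=0$ one may use \cite{LW}; the computations in \cite{LHF} indicate that $r_*\approx1.547$ in this case, while $R_c=3/2$.

\begin{corollary}\label{cor}
\begin{itemize}
\item[(i')] Every Stokes wave with $r>r_*$ satisfies $\min\eta\ge d_-(r_*)+r-r_*$.
\item[(ii')] Let $r\in(R_c,d_0)$. If $r<r_*$, then along the branch of \cite{KL}, recalled in Theorem \ref{branch}, the slopes are bounded and the crests stay away from the stagnation level $y=r$. If $r>r_*$, at least one of these two properties fails.
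\end{itemize}
\end{corollary}

It was suggested in \cite{KL} that the behaviour of the branch changes at the highest solitary wave. By (ii') the change is governed by the speed of solitary waves rather than by their height.

\section{Preliminaries}

\subsection{Reformulation of the problem}\label{s:height}
We take $q=x$ and $p=\psi$ as independent variables in the strip $\Sigma=\R\times(0,1)$. The unknown is the height measured from the stagnation level, $f(q,p)=y-r$. With $W(a,b)=(1+a^2)/(2b)$, problem \eqref{stream} becomes
\begin{equation}\label{height}
\dv\big[(\nabla W)(\nabla f)\big]=\omega(p)\ \text{ in }\Sigma,\qquad W_b(\nabla f)=f\ \text{ on }p=1,\qquad f=-r\ \text{ on }p=0 .
\end{equation}
We also call $f$ a wave. The Bernoulli constant now appears only at the bottom. Hence the difference $w$ of two waves, with equal or different Bernoulli constants, solves
\begin{equation}\label{linear}
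\dv(A\nabla w)=0\ \text{ in }\Sigma,\qquad (A\nabla w)\cdot(0,1)=w\ \text{ on }p=1 .
\end{equation}
The matrix $A\in C^{1,\gamma}$ is an average of Hessians of $W$, so it is symmetric and uniformly positive definite. The strong maximum principle, the Hopf lemma and unique continuation give the following \emph{touching principle}: if $w$ vanishes at a point with $0<p\le1$ and does not change sign near it, then $w\equiv0$.

The maximum principle in $\Sigma$ allows us to compare a wave with streams. If $\eta\le d(s)$, then $f+r\le H(\cdot\,;s)$, and therefore
\begin{equation}\label{bottom}
\psi_y\ge s\quad\text{on } y=0 .
\end{equation}
If $\eta\ge d(s)$, then $f+r\ge H(\cdot\,;s)$. In particular, a wave with a flat surface is a stream. Writing $\uf_\rho(p)=H(p;s_+(\rho))-\rho$ for the supercritical streams, we obtain for every wave with Bernoulli constant $r$
\begin{equation}\label{floor}
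f\ge\uf_r,\qquad\text{while}\qquad \uf_\rho-\uf_{\rho'}\ge\rho'-\rho\quad\text{for }\rho<\rho' .
\end{equation}

Every sequence of horizontal translates of a wave has a subsequence that converges in $C^2_{\rm loc}$ to a wave with the same $r$ and $\FF$. Consequently, if $\eta$ has a limit at $+\infty$ or at $-\infty$, then this limit is $d_\pm(r)$ and, correspondingly, $\FF=\FF_\pm(r)$.

We need the local structure of a degenerate zero on the surface.

\begin{lemma}\label{sectors}
Let $w\not\equiv0$ solve \eqref{linear}, and let $w=w_q=0$ at $z_0=(q_0,1)$. Then a neighbourhood of $z_0$ in $\overline\Sigma$ is divided by $n\ge2$ arcs issuing from $z_0$ into $n+1$ sectors in which $w$ has alternating strict signs. The first and the last sector contain the adjacent pieces of the line $p=1$.
\end{lemma}

\begin{proof}
The boundary condition gives $\nabla w(z_0)=0$. In a small half-disc about $z_0$, problem \eqref{linear} with the value $1$ prescribed on the circular arc is coercive and has a positive solution $\phi$. The quotient $\chi=w/\phi$ solves $\dv(\phi^2A\nabla\chi)=0$ and has zero conormal derivative on $p=1$. Its conjugate function $\tilde\chi$ can therefore be chosen to vanish on $p=1$.

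The map $\chi+i\tilde\chi$ is quasiregular and non-constant, and it extends across $p=1$ by reflection. By the Sto\"ilow factorisation \cite[Section 5.5]{AIM} it equals $\pm\Xi^n$ near $z_0$, where $n\ge1$ and $\Xi$ is a homeomorphism that takes $z_0$ to $0$ and the line $p=1$ to the real axis. If $n=1$, then $\tilde\chi$ has one sign for $p<1$. Since $\tilde\chi$ solves an elliptic equation with $C^1$ coefficients, the Hopf lemma gives $\nabla\tilde\chi(z_0)\ne0$, which contradicts $\nabla\chi(z_0)=0$. Hence $n\ge2$, and $w=\pm\phi\re\Xi^n$ has the stated form.
\end{proof}

\subsection{A branch of Stokes waves}
The next statement is contained in \cite[Theorem 2.1]{KL}.

\begin{theorem}\label{branch}
For every $r\in(R_c,d_0)$ there is a curve of waves with Bernoulli constant $r$, parametrised by $t\ge0$. It starts at the subcritical stream and consists for $t>0$ of Stokes waves of wavelength $\Lambda(t)$. The wavelength and the height function, rescaled to a fixed period, depend continuously on $t\ge0$, the latter in $C^{2,\gamma}$. Along some sequence $t_j\to\infty$ at least one of the following holds:
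\[
\max\eta\to r,\qquad \max|\eta'|\to\infty,\qquad \Lambda\to\infty .
\]
\end{theorem}

For a Stokes wave with a crest at $q=0$, the function $v=-f_q$ solves \eqref{linear} with $A=D^2W(\nabla f)$. By the maximum principle and the Hopf lemma,
\begin{equation}\label{nodal}
v>0\quad\text{in }(0,\Lambda/2)\times(0,1].
\end{equation}

\subsection{Flow force flux functions}
We write the functions of \cite{KLW,LokNeg} in physical variables, and we allow comparison flows that exist only in a layer below the surface. Given $c>0$, put
\[
V(p)=\sqrt{c^2+2\Omega(1)-2\Omega(p)},
\]
and suppose that $V>0$ on $[p_0,1]$. In the layer $\Pi=\{p_0\le\psi\le1\}$ define
\[
\zeta=\psi_y-V(\psi)+i\psi_x .
\]
Since $VV'=-\omega$, equation \eqref{stream} gives
\begin{equation}\label{vekua}
\zeta_x+i\zeta_y=-iV'(\psi)\bar\zeta .
\end{equation}
By the similarity principle \cite{Vek}, $\zeta$ is locally the product of a holomorphic function and a continuous function without zeros. Multiplying \eqref{vekua} by $2\zeta$ and separating real and imaginary parts, we find a real function $\Phi$ in $\Pi$ with
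\begin{equation}\label{Phi}
\Phi_y+i\Phi_x=\zeta^2,\qquad \Delta\Phi=-2V'(\psi)|\nabla\Phi| .
\end{equation}
The second equation can be read as a linear one with bounded first-order coefficients, so the maximum principle and the Hopf lemma apply to $\Phi$. On the surface $\psi_x=-\eta'\psi_y$, and hence $\frac{d}{dx}\Phi(x,\eta)=\eta'(c^2-|\nabla\psi|^2)$. By Bernoulli's condition,
\begin{equation}\label{Phitop}
\Phi=\big(\eta-r+\tfrac12c^2\big)^2+\mathrm{const}\quad\text{on } y=\eta .
\end{equation}
In particular $\Phi$ is bounded.

If $V=V(\cdot\,;s)$ with $s>s_0$, we take $p_0=0$ and normalise $\Phi$ to vanish at the bottom. Integrating $\Phi_y$ vertically and using \eqref{force}, we get on the surface
\begin{equation}\label{kappa}
\Phi=(\eta-Y(s))^2+\kappa(s),\qquad Y(s)=r-\tfrac12V(1;s)^2,\qquad \kappa(s)=2\FF-Y(s)^2-2\int_0^1V(p;s)\,dp .
\end{equation}
This is the function $\kappa$ of \cite{Lok}. Since $\kappa'(s)=2s(r-R(s))$, it decreases on $(s_0,s_-(r)]$ and increases on $[s_-(r),s_+(r)]$. The function $Y$ is decreasing.

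Applied to the streams themselves, for which $\Phi=0$, formula \eqref{kappa} gives
\[
2\FF_\pm(\rho)=d_\pm(\rho)^2+2\int_0^1V(p;s_\mp(\rho))\,dp,\qquad\text{and so}\qquad \FF_\pm'=d_\pm .
\]
It follows that, for $R_c<\rho\le r$,
\begin{equation}\label{values}
\begin{aligned}
Y(s_-(r))&=d_+(r),& \kappa(s_-(r))&=2(\FF-\FF_+(r)),\\
Y(s_+(\rho))&=d_-(\rho)+r-\rho,\qquad& \kappa(s_+(\rho))&=2(\FF-P_\rho(r)).
\end{aligned}
\end{equation}
Moreover $\partial_\rho P_\rho(r)=(d_-'(\rho)-1)(r-\rho)<0$ for $\rho<r$, so that
\begin{equation}\label{above}
P_\rho(r)>P_r(r)=\FF_-(r).
\end{equation}

\section{Proof of Theorem \ref{main}}

\subsection{Critical points of the profile}
The first part of the next lemma adapts the use of the Hopf lemma in \cite{LokNeg,Lok}. The second part uses the square in \eqref{Phi}.

\begin{lemma}\label{critical}
For every non-laminar wave the following holds.
\begin{itemize}
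\item[(a)] If $\eta'(x_0)=0$ and $\eta(x_0)=Y(s)$ for some $s>s_0$, then $\kappa(s)>0$.
\item[(b)] The profile has no local minimum, strict or not, at a height greater than $d_+(r)$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $z_0=(x_0,\eta(x_0))$. In case (a) we have $\zeta(z_0)=0$, so $\nabla\Phi(z_0)=0$, and $\Phi(z_0)=\kappa(s)$. If $\kappa(s)\le0$, this is the least boundary value of $\Phi$ and hence its minimum. By the Hopf lemma $\Phi$ is constant. Then $\zeta\equiv0$ and the flow is laminar, a contradiction.

To prove (b), suppose that $\eta(x_0)>d_+(r)$ and that $\eta(x)\ge\eta(x_0)$ for $|x-x_0|\le a$. Let $c_0=\psi_y(z_0)$, so that $\eta(x_0)=r-\tfrac12c_0^2$.

\emph{Step 1: choice of the layer.} We claim that for $c=c_0$ there is $p_0\in[0,1)$ with
\begin{equation}\label{layer}
V>0\ \text{ on }[p_0,1],\qquad \inf_{\{\psi=p_0\}}\re\zeta>0 .
\end{equation}
If $V^2$ has a zero in $[0,1)$, take $p_0$ slightly above the largest one and use $\inf\psi_y>0$. Otherwise $V=V(\cdot\,;s)$ with $s>s_0$, and $s<s_-(r)$ because $Y(s)>d_+(r)$. By (a) and the monotonicity of $\kappa$, there is $s'>s$ such that $\kappa>0$ on $(s_0,s']$. For each $\tilde s$ in this interval the corresponding function $\Phi$ is positive on the surface. The Hopf lemma then gives $\Phi_y=(\psi_y-\tilde s)^2>0$ at the bottom. There $\psi_y>s_0$, by \eqref{class} and \eqref{bottom}. Hence $\psi_y>s'$ at the bottom, and \eqref{layer} holds with $p_0=0$.

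Fix $\varepsilon_0>0$ so small that \eqref{layer} and the inequality $r-\tfrac12c^2>d_+(r)$ hold for all $c\in[c_0,c_0+\varepsilon_0]$.

\emph{Step 2: a lower bound.} There is $\delta>0$ such that, for all these $c$,
\begin{equation}\label{drop}
\int_\Gamma|\zeta|^2\,|dz|\ge2\delta\quad\text{for every curve $\Gamma\subset\Pi$ of diameter at least $a$.}
\end{equation}
Otherwise, translating and passing to a limit, we obtain a wave and a value of $c$ for which $\zeta$ vanishes on a continuum of diameter $a$. By the similarity principle $\zeta\equiv0$; this is also true if the continuum is an arc of the surface. The limiting profile is then identically equal to $r-\tfrac12c^2>d_+(r)$, contrary to Theorem \ref{known}.

\emph{Step 3: a descending curve.} Take the constant in \eqref{Phitop} to be zero. Choose $c=c_0+\varepsilon$, with $\varepsilon\in(0,\varepsilon_0]$ so small that $\Phi(z_0)<\delta$. Then $\zeta(z_0)=-\varepsilon$, and the line of steepest descent of $\Phi$ leaves $z_0$ vertically downwards. We follow this line; along it $d\Phi=-|\zeta|^2|dz|$.

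The line may run into an interior zero $z_1$ of $\zeta$. There $\zeta=C(z-z_1)^m(1+o(1))$ with $C\ne0$, so $z_1$ is an isolated saddle of $\Phi$. We then leave the line just before $z_1$ and cross into an adjacent sector where $\Phi<\Phi(z_1)$, along a short smooth arc on which $d\Phi<0$. After that we resume the steepest descent. We choose these detours so short that together they contribute less than $\delta$ to $\int|\zeta|^2|dz|$.

The resulting curve $\Gamma$ is simple, because $\Phi$ strictly decreases along it. It cannot return to the surface or accumulate there. Indeed, on the part of the surface with $|x-x_0|\le a$ we have $\Phi\ge\Phi(z_0)$. Once the diameter of $\Gamma$ reaches $a$, inequality \eqref{drop} gives $\Phi<0$ on $\Gamma$, while $\Phi\ge0$ on the whole surface.

Since $\Phi$ is bounded, \eqref{drop} also shows that $\Gamma$ is bounded. It therefore meets only finitely many zeros of $\zeta$, and it passes each of them at most once. So $\Gamma$ ends with a piece of steepest descent at a point $z_2$ of the streamline $\psi=p_0$.

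\emph{Step 4: rotation of the tangent.} Along $\Gamma$, let $\vartheta$ be the continuous argument of $\zeta$ with $\vartheta(z_0)=\pi$. Let $\tau-\pi/2$ be the continuous angle of the tangent, with $\tau(z_0)=0$. Written as a complex number, $-\nabla\Phi$ equals $-i\bar\zeta^{\,2}$. Thus $d\Phi<0$ means that $\cos(\tau+2\vartheta)>0$. By continuity $|\tau+2\vartheta-2\pi|<\pi/2$ on $\Gamma$, and so $\tau+2\vartheta=2\pi$ on the pieces of steepest descent.

Extend $\Gamma$ by a vertical ray above $z_0$ and a vertical ray below $z_2$. The extended curve is simple, because both boundaries of $\Pi$ are graphs. By the theorem of turning tangents its total rotation is zero. Its only corner is at $z_2$, where the exterior angle is less than $\pi$ in absolute value. Therefore $|\tau(z_2)|<\pi$, that is, $|\vartheta(z_2)-\pi|<\pi/2$. This gives $\re\zeta(z_2)<0$ and contradicts \eqref{layer}.
\end{proof}

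\subsection{Humps}
Let $f_1$ be a wave with profile $\eta_1$ and Bernoulli constant $r_1$, and let $r\in(R_c,r_1)$.

\begin{definition}\label{hump}
An interval $[\alpha,\beta]$ is a \emph{hump of $f_1$ over $r$} if
\begin{itemize}
\item $\eta_1(\alpha)$ and $\eta_1(\beta)$ are less than $\ell=d_-(r)+r_1-r$;
\item for some $q_c\in(\alpha,\beta)$, the profile strictly increases on $[\alpha,q_c]$ and strictly decreases on $[q_c,\beta]$;
\item $\eta_1'\ne0$ at all points of $[\alpha,\beta]$ where $\eta_1\le d_+(r_1)$.
\end{itemize}
\end{definition}

The first condition says that $f_1<\uf_r$ at $(\alpha,1)$ and $(\beta,1)$. A hump over $r$ is also a hump over all nearby values of $r$.

\begin{lemma}\label{exists}
If $f_1$ is non-laminar and its flow force satisfies $\FF\le P_r(r_1)$, then it has a hump over $r$.
\end{lemma}

\begin{proof}
Let $Y$ and $\kappa$ be associated with $f_1$. We have $s_-(r_1)<s_+(r)<s_+(r_1)$, so \eqref{values} gives $d_-(r_1)<\ell<d_+(r_1)$ and $\kappa\le0$ on $[s_-(r_1),s_+(r)]$. The function $Y$ maps this interval onto $[\ell,d_+(r_1)]$. By Lemma \ref{critical}(a), the profile has no critical values in $[\ell,d_+(r_1)]$.

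Let $I$ be a component of the non-empty set $\{\eta_1>\ell\}$. By Lemma \ref{critical}(b) it contains no local minimum. If $I$ were unbounded, the profile would be monotone near an infinite end of $I$, with a limit not less than $\ell$. That limit would be $d_+(r_1)$, so that $\FF=\FF_+(r_1)$, contrary to Theorem \ref{known}. Hence $I$ is bounded, and $\eta_1$ first strictly increases and then strictly decreases on it. A slightly larger closed interval is a hump.
\end{proof}

Next we show that a hump can be separated from the rest of the wave.

\begin{lemma}\label{arc}
Let $[\alpha,\beta]$ be a hump of $f_1$ over $r$. Then $(\alpha,1)$ and $(\beta,1)$ are joined through $\Sigma$ by a simple arc on which $f_1<\uf_r$.
\end{lemma}

\begin{proof}
The set $\{f_1<\uf_r\}$ is open in $\overline\Sigma$ and contains both points and the bottom. It suffices to show that each of its components meets the bottom. Suppose that a component $N$ does not.

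By \eqref{floor} there is a least $\rho\in(r,r_1]$ such that $f_1\ge\uf_\rho$ in $N$. Choose $z_j\in N$ with $(f_1-\uf_\rho)(z_j)\to0$. Since $\uf_r-\uf_\rho\ge\rho-r$, the set $N$ contains all points of $\overline\Sigma$ within a fixed distance of $z_j$ for large $j$. In particular, the points $z_j$ stay away from the bottom. A limit of the corresponding translates of $f_1$ touches $\uf_\rho$ locally from above. By the touching principle it equals $\uf_\rho$. But then $f_1<\uf_r$ on the whole vertical segment through $z_j$ for some large $j$, and this segment joins $N$ to the bottom.
\end{proof}

\subsection{The hump as a barrier}
Fix a hump of $f_1$ over $r$, and write $k(q)=f_1(q,1)$ for $q\in[\alpha,\beta]$. We say that $\varphi\in C^1(\R)$ is \emph{dominated} if $\varphi<k(q_c)$ on $\R$ and
\begin{equation}\label{dominated}
\varphi(x)=k(q)\quad\Longrightarrow\quad|\varphi'(x)|<|k'(q)| .
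\end{equation}
This property is invariant under translations and reflections of $\varphi$. A wave $f$ is dominated if $f(\cdot\,,1)$ is. The key fact is that the strict inequalities survive in the limit.

\begin{lemma}\label{closed}
Let $f$ be a wave with Bernoulli constant $r$. If $\varphi=f(\cdot\,,1)$ is a locally uniform limit of dominated functions, then $\varphi$ is dominated.
\end{lemma}

\begin{proof}
Put $w=f_1-f$. Then $w\not\equiv0$, since $w=r-r_1$ at the bottom. We first show that
\begin{equation}\label{signs}
w(q_0,1)=0,\ \ q_0\in[q_c,\beta)\quad\Longrightarrow\quad w(\cdot\,,1)\ge0\ \text{ on }[q_c,q_0],\quad w(\cdot\,,1)\le0\ \text{ on }[q_0,\beta].
\end{equation}
For a dominated function $\tilde\varphi$ and any $t$, the function $q\mapsto k(q+t)-\tilde\varphi(q)$ has a negative derivative at each of its zeros in $[q_c-t,\beta-t]$. So it cannot pass from a negative to a positive value on this interval. The same is then true of the limit $k(q+t)-\varphi(q)$. If $w(q',1)>0$ for some $q'\in(q_0,\beta)$, a small $t>0$ produces such a passage between $q_0$ and $q'$, because $k$ is strictly decreasing. If $w(q',1)<0$ for some $q'\in(q_c,q_0)$, a small $t<0$ produces one between $q'$ and $q_0$. This proves \eqref{signs}. The mirror statement holds for zeros in $(\alpha,q_c]$, and both statements apply to all translates and reflections of $f$.

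Suppose that $\varphi$ is not dominated. We know that $\varphi\le k(q_c)$ and $k'(q_c)=0$, so \eqref{dominated} fails for some $x$ and $q=q_0$. By \eqref{floor}, $q_0$ is not an end of the hump. After reflections and a translation we may assume that $x=q_0\ge q_c$ and $\varphi'(q_0)\le0$. Then $w=0$ and $w_q\ge0$ at $z_0=(q_0,1)$, and \eqref{signs} forces $w_q(z_0)=0$.

Let $G$ be the domain enclosed by $[\alpha,\beta]\times\{1\}$ and the arc of Lemma \ref{arc}. On this arc $w<0$, by \eqref{floor}. Since $w(\alpha,1)<0\le w(q_c,1)$, the function $w(\cdot\,,1)$ has a zero $q_1\in(\alpha,q_c]$; we take $q_1=q_c$ if $q_0=q_c$. By \eqref{signs} and its mirror statement,
\begin{equation}\label{data}
w\ge0\ \text{ on }[q_1,q_0]\times\{1\},\qquad w\le0\ \text{ on the rest of }\partial G .
\end{equation}
If $q_0=q_c$, then $w\le0$ in $G$, which contradicts the touching principle at $z_0$.

Let $q_0>q_c$. Number the sectors of Lemma \ref{sectors} from left to right; there are at least three. By \eqref{data}, $w$ is positive in the first and the third, and negative in the second. By the maximum principle, the component of $\{w>0\}\cap\overline G$ that contains the third sector meets $\partial G$. By \eqref{data} it does so in $(q_1,q_0)\times\{1\}$.

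Hence there is a simple arc that leaves $z_0$ through the third sector, lies in $\{w>0\}$ apart from $z_0$, and first returns to the surface at a point $(q_2,1)$ with $q_1<q_2<q_0$. Together with $[q_2,q_0]\times\{1\}$ it encloses a domain on whose boundary $w\ge0$. This domain contains the points of the second sector near $z_0$, where $w<0$. This contradicts the maximum principle.
\end{proof}

\subsection{Existence of waves with a prescribed flow force}

\begin{proposition}\label{fill}
Suppose that some wave has a hump over $r$. Then for every $\FF\in[\FF_-(r),\FF_+(r))$ there is a wave with constants $(r,\FF)$, which is a Stokes wave if $\FF>\FF_-(r)$ and a solitary wave if $\FF=\FF_-(r)$.
\end{proposition}

\begin{proof}
\emph{Step 1: the branches.} Theorem \ref{branch} requires $r<d_0$. If this holds, put $\omega_n=\omega$ for all $n$. Otherwise we are in the case \eqref{adverse}, and we put $\omega_n(p)=\chi(np)\omega(p)$. Here $\chi$ is smooth, $0\le\chi\le1$, $\chi=0$ near $0$ and $\chi=1$ on $[1,\infty)$. For large $n$ the primitive of $\omega_n$ is non-positive and vanishes near $0$, so $\omega_n$ has streams of every depth.

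In both cases Theorem \ref{branch} gives, for large $n$, a branch $\mathcal C_n$ with vorticity $\omega_n$ and Bernoulli constant $r$. The depths $d_\pm^{\,n}$ and flow forces $\FF_\pm^n$ of the conjugate streams tend to $d_\pm(r)$ and $\FF_\pm(r)$. The symbol $d_0$ continues to refer to $\omega$.

\emph{Step 2: compactness.} Consider the waves on these branches that satisfy, for a fixed $\delta>0$,
\begin{equation}\label{bounds}
\eta\le\min(r,d_0)-\delta,\qquad|\eta'|\le1/\delta .
\end{equation}
All estimates in this step are uniform for large $n$.

On the surface $\psi_y^2=2(r-\eta)/(1+\eta'^2)$ is bounded away from zero. At the bottom the same is true by \eqref{bottom}. Since $0\le\psi\le1$, $\Delta\psi$ is bounded and $\eta\ge d_-^{\,n}$, the function $\psi$ is bounded in $C^{1,\gamma}$ near the bottom. So $\psi_y\ge m>0$ on the surface and in a fixed strip $0\le y\le y_0$.

Above this strip $\omega_n(\psi)=\omega(\psi)$ for large $n$, and therefore $\Delta\psi_y\le\mu^2\psi_y$ with $\mu^2=\max|\omega'|$. The maximum principle gives $\psi_y\ge me^{-\mu y}$. The gradient is bounded above, because $|\nabla\psi|^2+2\Omega(\psi)$ obeys the maximum principle there \cite{Spe}.

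Thus \eqref{height} is uniformly elliptic and uniformly oblique. The usual local estimates (see \cite[Proposition 3.2]{KL}) bound $f$ in $C^{1,\gamma}(\overline\Sigma)$, and in $C^{2,\gamma}$ away from the bottom. For fixed $n$ they bound $f$ in $C^{2,\gamma}(\overline\Sigma)$. Hence every sequence of translates of such waves, with $n\to\infty$, has a subsequence converging in $C^1_{\rm loc}$ to a solution with vorticity $\omega$. By Schauder estimates and \eqref{bounds}, the limit is a wave.

\emph{Step 3: for large $n$, all waves on $\mathcal C_n$ are dominated.} For large $n$ the number $d_-^{\,n}-r$ exceeds $k(\alpha)$ and $k(\beta)$. So every surface value of a dominated wave on $\mathcal C_n$ is a value of $k$, and $|\eta'|\le\max|k'|$. Moreover $\eta<r+k(q_c)$, where $k(q_c)<0$ and $r+k(q_c)<\sup\eta_1<d_0$. Dominated waves therefore satisfy \eqref{bounds} with a fixed $\delta$.

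Since $s_-(r_1)<s_-(r)$, we have $d_+(r)-r<d_+(r_1)-r_1$. By the last condition in Definition \ref{hump}, the stream at the start of $\mathcal C_n$ is dominated for large $n$. As the waves are periodic, domination is an open condition along the branch.

Suppose that domination fails somewhere on $\mathcal C_n$ for infinitely many $n$. Take the first wave on each such branch for which it fails. This wave is a limit of dominated waves, so it satisfies \eqref{bounds}, and after a translation it violates \eqref{dominated} at $x=0$. By Step 2 we obtain in the limit a wave with vorticity $\omega$ and Bernoulli constant $r$ that violates \eqref{dominated} at $x=0$. Its surface is a locally uniform limit of dominated functions. This contradicts Lemma \ref{closed}.

\emph{Step 4: the flow force along $\mathcal C_n$.} Fix a large $n$. By \eqref{bounds} and Theorem \ref{branch}, the branch contains Stokes waves $f_j$ with wavelengths $\Lambda_j\to\infty$. Place their crests at $q=0$. A subsequence converges to a wave whose profile is monotone for $q>0$. By Section \ref{s:height}, the flow forces of $f_j$ tend to $\FF_-^n$ or to $\FF_+^n$.

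Suppose that the limit is $\FF_+^n$. By Theorem \ref{known}, every limit of translates of the $f_j$ is the subcritical stream $H-r$. Hence $\nabla f_j\to(0,H_p)$ uniformly in $\Sigma$. Let $v_j$ be the positive function in \eqref{nodal}. Testing its equation with $\phi^2/v_j$ gives
\[
\int_\R\phi(q,1)^2\,dq\le\int_\Sigma D^2W(\nabla f_j)\nabla\phi\cdot\nabla\phi\,dq\,dp
\]
for all smooth $\phi$ with compact support in $(0,\Lambda_j/2)\times(0,1]$. Letting $j\to\infty$, and using translation invariance and density, we obtain
\[
\int_\R\phi(q,1)^2\,dq\le\int_\Sigma\big(H_p^{-1}\phi_q^2+H_p^{-3}\phi_p^2\big)\,dq\,dp
\]
for all $\phi\in H^1(\Sigma)$ that vanish at the bottom. Take $\phi=\phi_0(q/L)\int_0^pH_p^3$ with $0\ne\phi_0\in C_c^\infty(\R)$, and let $L\to\infty$. This gives $\int_0^1H_p^3\,dp\le1$, which is false for a subcritical stream.

So the limit is $\FF_-^n$. The flow force is continuous along $\mathcal C_n$ and starts from $\FF_+^n$. It therefore takes every value in $(\FF_-^n,\FF_+^n)$.

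\emph{Step 5: conclusion.} Given $\FF\in[\FF_-(r),\FF_+(r))$, choose Stokes waves on $\mathcal C_n$, with crests at $q=0$, whose flow forces tend to $\FF$. By Step 2 a subsequence converges to a wave with constants $(r,\FF)$. It is non-laminar, because $\eta(0)\ge d_+(r)$ and $\FF<\FF_+(r)$.

If $\FF=\FF_-(r)$, it is a solitary wave by Theorem \ref{known}. If $\FF>\FF_-(r)$, the wavelengths are bounded above, since otherwise the limit would be monotone for $q>0$ and would have flow force $\FF_\pm(r)$. They are bounded away from zero, since otherwise the limit would be laminar. The limit is therefore a Stokes wave.
\end{proof}

\subsection{Completion of the proof}
Solitary waves of small amplitude exist for $r$ close to $R_c$ \cite[Theorem 2.1]{KKL17}, so $r_*>R_c$.

Below the crest of a solitary wave $\psi_x=0$, and hence $\Phi_y\ge0$ there. Using \eqref{kappa} and \eqref{values} with $s=s_-(r)$, we get
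\[
2\big(\FF_+(r)-\FF_-(r)\big)\le\big(\max\eta-d_+(r)\big)^2\le\big(\min(r,d_0)-d_+(r)\big)^2 .
\]
The left-hand side has the positive and increasing derivative $2(d_+-d_-)$. If $R_0<\infty$, the right-hand side tends to zero as $r\to R_0$. If $R_0=\infty$, it stays bounded, because $r-d_+(r)\le\tfrac12V(1;s_c)^2$. In both cases $r_*<R_0$.

\begin{proof}[Proof of part (i)]
If $r<r_*$, there is a solitary wave with Bernoulli constant $r_1>r$. Its flow force is $\FF_-(r_1)<P_r(r_1)$, by \eqref{above}. By Lemma \ref{exists} it has a hump over $r$, and Proposition \ref{fill} applies.

If a solitary wave with $r_1=r_*$ exists, we use it for all $r<r_*$. The Stokes waves so obtained satisfy \eqref{bounds} with $\delta$ independent of $r$. Steps 2 and 5 then allow us to let $r\to r_*$.
\end{proof}

\begin{proof}[Proof of part (ii)]
No wave has a hump over $r_*$. Indeed, it would also have a hump over some $\rho>r_*$, and Proposition \ref{fill} would give a solitary wave with Bernoulli constant $\rho$. By Lemma \ref{exists}, every non-laminar wave with $r>r_*$ therefore satisfies $\FF>P_{r_*}(r)$. The other two inequalities follow from \eqref{above} and Theorem \ref{known}.
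\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The crest of a Stokes wave lies strictly above $d_+(r)$, by Theorem \ref{known} and Lemma \ref{critical}(a) with $s=s_-(r)$. If (i') failed, then by \eqref{nodal} an interval between two consecutive troughs, slightly shortened, would be a hump over $r_*$. We have just seen that this is impossible.

The first claim in (ii') is Step 3 in the proof of Proposition \ref{fill}, with $\omega_n=\omega$. Conversely, if \eqref{bounds} holds along the branch, Steps 4 and 5 produce a solitary wave with Bernoulli constant $r$, so that $r\le r_*$.
\end{proof}

\end{document}
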